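\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\MIN}{\mathit{MIN}}
\newcommand{\MAX}{\mathit{MAX}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\AC}{\mathit{AC}}
\newcommand{\ACU}{\mathit{ACU}'}
\newcommand{\nand}{\#_{\wedge}}
\newcommand{\nor}{\#_{\vee}}
\newcommand{\val}{\operatorname{val}}

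\title[Length and complexity of linear derivations]{On the length of linear derivations in Boolean logic and the complexity of their steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear inference is a valid Boolean implication in which no variable is repeated on either side. Das and Stra{\ss}burger proved that a derivation of a `nontrivial' linear inference on $n$ variables has $O(n^3)$ proper steps, whatever linear rules it uses. They deduced that no feasible linear system is complete unless $\coNP=\NP$. We show that the maximum length is $\Theta(n^2)$: it lies between $\lfloor (n-1)^2/4\rfloor$ and $\binom n2-1$. We also show that, in every sound and complete linear system, recognising a single step modulo associativity, commutativity and the unit laws is $\coNP$-hard. Hence a complete system whose steps, in this sense, are decidable in polynomial time exists if and only if $\PP=\NP$.
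\end{abstract}

\maketitle

\section{Introduction}

Deep inference systems for classical logic \cite{BT01} are built around two rewrite rules, \emph{switch} and \emph{medial}:
\[
\mathsf s:\ x\wedge(y\vee z)\to(x\wedge y)\vee z
\qquad\quad
\mathsf m:\ (w\wedge x)\vee(y\wedge z)\to(w\vee y)\wedge(x\vee z)
\]
Both are \emph{linear inferences}, i.e.\ valid implications with no variable repeated on either side. The set $\Lin$ of all linear inferences is $\coNP$-complete \cite{Str12}, and derivations composed of them can be exponentially long \cite{Das13}. The long examples derive \emph{trivial} inferences, which stay valid when some variable is made true on the left and false on the right.

Das and Stra{\ss}burger \cite{DS16} showed that this is no accident. Write $\ell(n)$ for the greatest length $l$ of a strictly increasing sequence $t_0<\dots<t_l$ of constant-free negation-free linear terms on $n$ variables such that $t_0\to t_l$ is nontrivial. Their main theorem is that $\ell(n)=O(n^4)$, which they refine to $O(n^3)$ \cite[Theorem~5.9, Corollary~7.7]{DS16}. From it they conclude that $\Lin$ has no polynomial-time basis of linear rules unless $\coNP=\NP$. Two things are left open.

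\begin{question}
What is the order of growth of $\ell(n)$? And which complexity assumption is really needed to exclude a basis?
\end{question}

We answer both parts.

\begin{theorem}\label{thm:length}
For all $n\ge2$ we have
$\bigl\lfloor (n-1)^2/4\bigr\rfloor\le\ell(n)\le\binom n2-1$.
\end{theorem}

\begin{theorem}\label{thm:basis}
The step problem of every sound and complete linear system is $\coNP$-hard. There is such a system with a polynomial-time step problem if and only if $\PP=\NP$.
\end{theorem}

The \emph{step problem} asks whether one given term rewrites to another in one step, modulo associativity, commutativity and the unit laws. Remark~\ref{rem:padding} explains why these equations have to be included.

In outline, we argue as follows.
\begin{enumerate}[label=(\Alph*)]
\item A nontrivial inference never decreases the number of disjunctions. We prove this by comparing the dimensions of two spaces of flows.
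\item The cubic bound comes from a lexicographic product of a quadratic measure and a linear one. By (A) both measures are monotone, so they can be added instead.
\item Validity of any Boolean formula can be encoded by a linear inference that has no term strictly between its two sides. A complete system must perform such an inference in one step.
\end{enumerate}

To our knowledge the cubic bound was the best known for arbitrary linear rules. Bruscoli and Stra{\ss}burger \cite{BS17} proved a quadratic bound for derivations by switch, medial and mix. These rules do not generate $\Lin$: Das and Rice \cite{DR23} showed that independent inferences first appear at eight variables, and classified the minimal ones on eight and nine variables.

Several of our tools are borrowed. Critical minterms and maxterms, their behaviour when an edge of a relation web changes label, and the idea of counting disjunctions in the remaining steps all come from \cite{DS16}. Point (A) is a counterpart for linear terms of Tarsi's lemma, that a minimally unsatisfiable CNF has more clauses than variables \cite{AL86}, and its proof is in the spirit of Kullmann's linear autarkies \cite{Kul00}. The reduction in (C) starts from a construction of Papadimitriou and Wolfe \cite{PW88} and separates occurrences of variables as in \cite{Str12}.

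Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:flows} and~\ref{sec:length} carry out (A) and (B), proving Theorem~\ref{thm:length}. Sections~\ref{sec:minimal} and~\ref{sec:hard}, which do not depend on them, carry out (C), proving Theorem~\ref{thm:basis}. Section~\ref{sec:final} says what remains open.

\section{Preliminaries on linear terms and relation webs}\label{sec:prelim}

Until further notice, a \emph{term on} a finite set $X$ is a formula built by binary $\wedge$ and $\vee$ in which each variable of $X$ occurs exactly once, with no other variables, constants or negations. We identify terms modulo associativity and commutativity ($\AC$). The numbers of connectives in $t$ are $\nand(t)$ and $\nor(t)$, so $\nand(t)+\nor(t)=|X|-1$.

An assignment is identified with its set $Y$ of true variables, and $t(Y)\in\{0,1\}$ is the value of $t$; variables not in $t$ are ignored. We write $Y+x$ and $Y-x$ for adding and removing an element, and $\overline Y$ for $X\setminus Y$. The inference $s\to t$ is \emph{sound}, written $s\le t$, if $s(Y)\le t(Y)$ for all $Y$. We write $s<t$ if, in addition, $t\not\le s$.

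A \emph{minterm} of $t$ is a minimal $S$ with $t(S)=1$, and a \emph{maxterm} is a minimal $T$ with $t(\overline T)=0$. They form the sets $\MIN(t)$ and $\MAX(t)$. The \emph{dual} $t^*$ is obtained by exchanging $\wedge$ and $\vee$. It satisfies $t^*(\overline Y)=1-t(Y)$, and its minterms are the maxterms of $t$.

The \emph{web} of $t$ is the complete graph on $X$ in which $\{x,y\}$ is labelled by the main connective of the smallest subterm containing $x$ and $y$. We speak of $\wedge$-edges, $\wedge$-cliques and $\wedge$-connected sets of $t$, and likewise for $\vee$. We will use the following standard facts freely; see \cite[Sections~3 and~4]{DS16}. The second is due to Gurvich \cite{Gur77}.

\begin{proposition}\label{prop:facts}
Let $s$ and $t$ be terms on $X$.
\begin{enumerate}
\item The minterms of $t$ are its maximal $\wedge$-cliques, and the maxterms are its maximal $\vee$-cliques.
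\item A minterm and a maxterm of $t$ have exactly one element in common.
\item $s$ and $t$ have the same web iff they compute the same function iff they are equal modulo $\AC$.
\item If $s\le t$, then each minterm of $s$ contains a minterm of $t$, and each maxterm of $t$ contains a maxterm of $s$.
\end{enumerate}
\end{proposition}

In particular every variable and every $\wedge$-edge lies in a minterm, and dually. Note also that the web of $t_1\wedge t_2$ is $\wedge$-connected, and that each of its $\vee$-connected sets lies within $\Var(t_1)$ or within $\Var(t_2)$. The dual statement holds for $t_1\vee t_2$.

\begin{definition}[Tests, nontriviality, minimality]
Let $s\le t$ be terms on $X$. A \emph{test} for $x\in X$ is a set $Y\subseteq X-x$ with $s(Y+x)=1$ and $t(Y)=0$. The inference $s\to t$ is \emph{nontrivial} if every variable has a test. It is \emph{minimal} if $s<t$ and no term $u$ on $X$ satisfies $s<u<t$.
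\end{definition}

\begin{observation}\label{obs:tests}
We have $s\le t$ iff every minterm of $s$ meets every maxterm of $t$. In that case, $x$ has a test iff $S\cap T=\{x\}$ for some $S\in\MIN(s)$ and $T\in\MAX(t)$: given $Y$, take $S\subseteq Y+x$ and $T\subseteq\overline Y$; given $S$, take $Y=S-x$. Moreover, if $s\le s'\le t'\le t$, then a test for $s\to t$ is a test for $s'\to t'$.
\end{observation}

\section{Flows and the number of disjunctions}\label{sec:flows}

A term may be pictured as a network, with $\wedge$ as series composition and $\vee$ as parallel composition. In this section we use the flows through that network to control $\nor$.

\begin{definition}[Flows]
The \emph{flows} on a term $t$ on $X$ are vectors $\xi\in\mathbb R^X$, defined together with their \emph{values} as follows.
\begin{itemize}
\item On a variable $x$, every $\xi$ is a flow, of value $\xi_x$.
\item On $t_1\vee t_2$, a flow is a pair $(\xi_1,\xi_2)$ of flows on $t_1$ and $t_2$. Its value is $\val\xi_1+\val\xi_2$.
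\item On $t_1\wedge t_2$, a flow is such a pair with $\val\xi_1=\val\xi_2$. Its value is this common number.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:dim}
The flows on $t$ form a vector space of dimension $\nor(t)+1$, on which $\val$ is linear. It is spanned by the indicator vectors $1_S$ of the minterms $S$ of $t$, and these have value $1$.
\end{lemma}

\begin{proof}
By induction on $t$. The cases of a variable and of a disjunction are immediate. For $t_1\wedge t_2$ we impose one nonzero linear condition on a direct sum, which gives the dimension. The minterms are the unions $S\cup S'$ of a minterm of $t_1$ and one of $t_2$, so they give flows of value $1$. Finally, let $\xi_1=\sum\alpha_S1_S$ and $\xi_2=\sum\beta_{S'}1_{S'}$ both have value $c$. Then $\sum\alpha_S=\sum\beta_{S'}=c$, and for any fixed minterms $S_0$ of $t_1$ and $S_0'$ of $t_2$,
\[
(\xi_1,\xi_2)=\sum\alpha_S1_{S\cup S_0'}+\sum\beta_{S'}1_{S_0\cup S'}-c\,1_{S_0\cup S_0'}.\qedhere
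\]
\end{proof}

A vector $\xi$ acts on assignments by overwriting them according to its signs:
\[
Y^\xi:=\{x:\xi_x>0\}\cup\{x\in Y:\xi_x=0\}.
\]

\begin{lemma}\label{lem:push}
Let $\xi$ be a flow on $t$ and let $Y\subseteq X$. If $\val\xi>0$ then $t(Y^\xi)=1$. If $\val\xi=0$ then $t(Y^\xi)\ge t(Y)$.
\end{lemma}

\begin{proof}
We prove both claims together by induction on $t$. They are clear for a variable. In a conjunction, both components of $\xi$ have the value of $\xi$, so the inductive hypothesis applies to both. In a disjunction, either some component has positive value, whence $t(Y^\xi)=1$, or both components and $\xi$ itself have value $0$, whence $t(Y^\xi)\ge t(Y)$.
\end{proof}

\begin{theorem}\label{thm:monotone}
If $s\to t$ is sound and nontrivial, then $\nor(s)\le\nor(t)$.
\end{theorem}

\begin{proof}
Let $F$ be the space of flows on $s$, and let $G$ be the space of flows on $t^*$ of value $0$. By Lemma~\ref{lem:dim} their dimensions are $\nor(s)+1$ and $\nand(t)$.

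Suppose that $\xi\in F\cap G$ is nonzero. Changing its sign if necessary, we may assume that its value on $s$ is nonnegative. Pick $x$ with $\xi_x\ne0$ and a test $Y$ for $x$. Since $(Y+x)^\xi=Y^\xi$ and $s(Y+x)=1$, Lemma~\ref{lem:push} gives $s(Y^\xi)=1$. On the other hand $t^*(\overline Y)=1$, and $-\xi$ is a flow of value $0$ on $t^*$. So the same lemma shows that $t^*$ is true at $(\overline Y)^{-\xi}$, which is the complement of $Y^\xi$. Thus $t(Y^\xi)=0$, contradicting soundness.

Therefore $F\cap G=0$, and $\nor(s)+1+\nand(t)\le|X|=\nor(t)+1+\nand(t)$.
\end{proof}

\begin{example}
The flows on the left side of medial are given by $\xi_w=\xi_x$ and $\xi_y=\xi_z$, and those on the right by $\xi_w+\xi_y=\xi_x+\xi_z$, so the dimension rises from $2$ to $3$. Nontriviality is needed in Theorem~\ref{thm:monotone}, as the `supermix' inference
$x\wedge(y_1\vee y_2\vee y_3)\to x\vee(y_1\wedge y_2\wedge y_3)$ of \cite{Das13} shows.
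\end{example}

We also need a condition for strict increase. It follows from the characterisation of medial in \cite[Theorem~7.5]{DS16}, but flows give a short direct proof.

\begin{proposition}\label{prop:strict}
If $s<t$ are terms on $X$ and every $\wedge$-edge of $s$ is a $\wedge$-edge of $t$, then $\nor(s)<\nor(t)$.
\end{proposition}

\begin{proof}
A minterm of $s$ is a $\wedge$-clique of $t$ that contains a maximal one, so it is a minterm of $t$. By Lemma~\ref{lem:dim}, every flow on $s$ is then a flow on $t$ of the same value. If $\nor(s)\ge\nor(t)$, the two spaces coincide. For each $S\in\MIN(t)$ the vector $1_S$ is then a flow on $s$ of value $1$, and Lemma~\ref{lem:push} with $Y=\emptyset$ gives $s(S)=1$. So $t\le s$, a contradiction.
\end{proof}

\section{A tight quadratic bound on length}\label{sec:length}

We now prove Theorem~\ref{thm:length}, beginning with the upper bound. Fix terms
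\[
s=t_0<t_1<\dots<t_l=t
\]
on a set $X$ of size $n\ge2$, with $s\to t$ nontrivial. By Observation~\ref{obs:tests} every step is nontrivial too.

For each $x\in X$ choose $S^x_0\in\MIN(s)$ and $T^x_l\in\MAX(t)$ with intersection $\{x\}$. By Proposition~\ref{prop:facts} they extend to chains
\[
S^x_0\supseteq S^x_1\supseteq\dots\supseteq S^x_l,
\qquad
T^x_0\subseteq T^x_1\subseteq\dots\subseteq T^x_l,
\]
with $S^x_i\in\MIN(t_i)$ and $T^x_i\in\MAX(t_i)$. The intersection $S^x_i\cap T^x_i$ is nonempty and contained in $S^x_0\cap T^x_l$, so it equals $\{x\}$. These are the critical minterms and maxterms of \cite[Lemma~5.8]{DS16}. Put
\[
m_i:=\sum_{x\in X}\bigl(|T^x_i|-|S^x_i|\bigr),
\]
which is nondecreasing in $i$. The next lemma combines \cite[Propositions~5.11 and~5.12]{DS16} with their duals.

\begin{lemma}\label{lem:flip}
If some $\wedge$-edge of $t_i$ is a $\vee$-edge of $t_{i+1}$, then $m_{i+1}\ge m_i+2$.
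\end{lemma}

\begin{proof}
Take a minterm $S$ of $t_i$ containing the edge, and a minterm $S'\subseteq S$ of $t_{i+1}$. As $S'$ cannot contain the edge, there is some $x\in S\setminus S'$. Now $T^x_i\cap S=\{x\}$, so $T^x_i$ is disjoint from $S'$, whereas $T^x_{i+1}$ meets $S'$. Hence $T^x_i\subsetneq T^x_{i+1}$.

Similarly, take a maxterm $T'$ of $t_{i+1}$ containing the edge, a maxterm $T\subsetneq T'$ of $t_i$, and some $y\in T'\setminus T$. Then $S^y_{i+1}\cap T'=\{y\}$, so $S^y_{i+1}$ is disjoint from $T$, whereas $S^y_i$ meets $T$. Hence $S^y_{i+1}\subsetneq S^y_i$.
\end{proof}

\begin{lemma}[Additive measure]\label{lem:measure}
The quantity $\frac12m_i+\nor(t_i)$ increases by at least $1$ at each step.
\end{lemma}

\begin{proof}
Neither summand decreases, the second by Theorem~\ref{thm:monotone}. If some $\wedge$-edge becomes a $\vee$-edge, the first increases by at least $1$, by Lemma~\ref{lem:flip}. Otherwise the second does, by Proposition~\ref{prop:strict}.
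\end{proof}

This already gives $l=O(n^2)$. For the stated bound we estimate the range of $m_i$ more closely.

\begin{lemma}\label{lem:range}
$m_l-m_0\le n(n-3)+2\nand(t)+2\nor(s)$.
\end{lemma}

\begin{proof}
Suppose $T^x_0=\{x\}$, so that $x$ belongs to every minterm of $s$. If $t$ had a subterm $x\vee u$, then for $y\in\Var(u)$ every maxterm of $t$ containing $y$ would contain $x$. This would put $x$ in $S^y_0\cap T^y_l=\{y\}$. So $x$ is an immediate argument of a conjunction in $t$, and there are at most $2\nand(t)$ such variables. Dually, $S^x_l=\{x\}$ holds for at most $2\nor(s)$ variables. Consequently
\[
\sum_x\bigl(|T^x_0|+|S^x_l|\bigr)\ge4n-2\nand(t)-2\nor(s).
\]
Also $\sum_x(|T^x_l|+|S^x_0|)\le n(n+1)$, since $S^x_0$ and $T^x_l$ share only $x$. The difference of these two sums is $m_l-m_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
By Lemmas~\ref{lem:measure} and~\ref{lem:range},
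\[
l\le\tfrac12(m_l-m_0)+\nor(t)-\nor(s)\le\tfrac12n(n-3)+\nand(t)+\nor(t)=\tbinom n2-1.
\]

For the lower bound, let $h+k=n-1$ and take variables $x_1,\dots,x_h,y_1,\dots,y_k,z$. Associate a term $[w]$ with each word $w$ of distinct letters among the $x_i$ and $y_j$, by
\[
[\varepsilon]=z,\qquad[x_iw]=x_i\wedge[w],\qquad[y_jw]=y_j\vee[w].
\]
Replacing a factor $x_iy_j$ by $y_jx_i$ is an instance of switch. It changes the label of $\{x_i,y_j\}$, so it is a strict increase. It takes $hk$ such replacements to get from $x_1\cdots x_hy_1\cdots y_k$ to $y_1\cdots y_kx_1\cdots x_h$, and they derive
\[
x_1\wedge\dots\wedge x_h\wedge(y_1\vee\dots\vee y_k\vee z)\ \to\ y_1\vee\dots\vee y_k\vee(x_1\wedge\dots\wedge x_h\wedge z).
\]
This inference is nontrivial. Indeed, with $W=\{x_1,\dots,x_h,z\}$, the set $W-v$ is a test for each $v\in W$, and $W-z$ is a test for each $y_j$. Taking $h=\lfloor(n-1)/2\rfloor$ gives $hk=\lfloor(n-1)^2/4\rfloor$.
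\end{proof}

\section{A family of minimal linear inferences}\label{sec:minimal}

We turn from the number of steps to the difficulty of a single step. In this section we transform an inference $A\to B$, subject to some mild conditions, into a minimal one.

A \emph{module} of a term on $X$ is a set $L\subseteq X$ such that, for each $z\in X\setminus L$, all edges from $z$ to $L$ have the same label.

\begin{definition}[Tangled pairs]
A pair $(A,B)$ of terms on $X$ is \emph{tangled} if:
\begin{enumerate}[label=(T\arabic*)]
\item $A$ is a conjunction and $B$ is a disjunction;
\item $A(S)=0$ for all $S\in\MIN(B)$, and $B(\overline T)=1$ for all $T\in\MAX(A)$;
\item $X$ is the only common module of $A$ and $B$ with at least two elements;
\item for all distinct $x,z\in X$, some minterm of $A$ or of $B$ contains $z$ but not $x$, and so does some maxterm of $A$ or of $B$.
\end{enumerate}
\end{definition}

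Given terms $A,B$ on $X$, take variables $a_x,b_x,c_x,d_x$ for each $x\in X$, and two further variables $p,q$. Write $A[a]$ for the result of replacing each $x$ by $a_x$ in $A$, and so on. Define $s=s_1\wedge s_2$ and $t=t_0\vee\bigvee_{x\in X}t_x$, where
\begin{equation}\label{eq:construction}
\begin{aligned}
s_1&=A[a]\vee(p\wedge B[b]),&\qquad t_0&=p\wedge q,\\
s_2&=B^*[d]\vee(q\wedge A^*[c]),&t_x&=(a_x\vee b_x)\wedge(c_x\vee d_x).
\end{aligned}
\end{equation}
Here $0$ is an index outside $X$.

\begin{theorem}\label{thm:minimal}
We have $s\le t$ if and only if $A\le B$. If $(A,B)$ is tangled and $A\to B$ is sound and nontrivial, then $s\to t$ is nontrivial and minimal.
\end{theorem}

The proof occupies the rest of the section. Write $a_S=\{a_x:x\in S\}$ etc., and let $\langle\cdots\rangle$ denote the union of the sets and single variables listed. The minterms of $s$ are of four types:
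\[
\begin{array}{llll}
\text{I}&\langle a_S,c_T,q\rangle&S\in\MIN(A),&T\in\MAX(A);\\
\text{II}&\langle b_S,d_T,p\rangle&S\in\MIN(B),&T\in\MAX(B);\\
\text{III}&\langle a_S,d_T\rangle&S\in\MIN(A),&T\in\MAX(B);\\
\text{IV}&\langle b_S,c_T,p,q\rangle&S\in\MIN(B),&T\in\MAX(A).
\end{array}
\]
Such a minterm satisfies $t_x$ exactly when $x\in S\cap T$, and satisfies $t_0$ exactly when it has type IV. Thus types I, II and IV always satisfy $t$, and type III always does so iff $A\le B$. This proves the first assertion.

Assume from now on that $(A,B)$ is tangled and that $A\to B$ is sound and nontrivial. We will often use a \emph{symmetry}. Replacing $(A,B)$ by $(B^*,A^*)$ preserves these assumptions. Combined with the renaming $a\leftrightarrow d$, $b\leftrightarrow c$, $p\leftrightarrow q$, it exchanges $s_1$ and $s_2$ and fixes $t$.

Call a minterm of $s$ \emph{tight at} $k\in X\cup\{0\}$ if $t_k$ is the only disjunct of $t$ that it satisfies. Such minterms are plentiful:
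\begin{itemize}
\item a minterm of type I or II is tight at $x$ whenever $x\in S\cap T$;
\item for each $x$, some minterm of type III is tight at $x$, by nontriviality of $A\to B$;
\item for each $S\in\MIN(B)$, some minterm of type IV with this $S$ is tight at $0$, since by (T2) some maxterm of $A$ is disjoint from $S$.
\end{itemize}
A minterm tight at $k$ contains exactly two variables of $t_k$, and deleting either of them falsifies $t$. This supplies a test for every variable, so $s\to t$ is nontrivial. Also $s\ne t$, as their main connectives differ.

It remains to show that any term $u$ on $\Var(s)$ with $s\le u\le t$ equals $s$ or $t$. Fix such a $u$.

\begin{lemma}[Forced edges]\label{lem:forced}
The following hold for all distinct $x,y\in X$.
\begin{enumerate}
\item $\{a_x,c_x\}$, $\{b_x,d_x\}$, $\{a_x,d_x\}$ and $\{p,q\}$ are $\wedge$-edges of $u$.
\item $\{a_x,p\}$ and $\{a_x,b_x\}$ are $\vee$-edges of $u$. So is $\{a_x,a_y\}$ if $\{x,y\}$ is a $\vee$-edge of $A$, and so is $\{b_x,b_y\}$ if $\{x,y\}$ is a $\vee$-edge of $B$.
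\item $\{d_x,q\}$ and $\{c_x,d_x\}$ are $\vee$-edges of $u$. So is $\{c_x,c_y\}$ if $\{x,y\}$ is a $\wedge$-edge of $A$, and so is $\{d_x,d_y\}$ if $\{x,y\}$ is a $\wedge$-edge of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minterm of $s$ that is tight at $k$ contains a minterm of $u$. The latter satisfies $t$, so it retains both variables of $t_k$. Applying this to the four types gives (1).

For (2), observe that if $t(Z)=0$, then the variables $v$ with $s(Z+v)=1$ form a $\vee$-clique of $u$. Indeed $u$ has a maxterm disjoint from $Z$, and it must contain every such $v$.

First let $T\in\MAX(A)$ and $Z=\langle a_{\overline T},b_{\overline T},c_T,q\rangle$. Then $t(Z)=0$ and $s_2(Z)=1$. Adding $a_x$ for any $x\in T$ makes $s_1$ true, by minimality of $T$. So does adding $p$, by (T2). Hence $\langle a_T,p\rangle$ is a $\vee$-clique of $u$.

Next let $T\in\MAX(B)$ and $Z=\langle a_{\overline T},b_{\overline T},d_T,p\rangle$. Again $t(Z)=0$ and $s_2(Z)=1$, and adding $b_x$ for any $x\in T$ makes $s_1$ true. Hence $b_T$ is a $\vee$-clique of $u$. Given $x$, we may choose $T$ so that $S\cap T=\{x\}$ for some $S\in\MIN(A)$. Then adding $a_x$ also makes $s_1$ true, so $\{a_x,b_x\}$ is a $\vee$-edge.

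Since every variable and every $\vee$-edge of a term lies in a maxterm, this proves (2). Part (3) follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:conj}
If $u$ is a conjunction, then $u=s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:forced}, the sets $\Var(s_1)$ and $\Var(s_2)$ are $\vee$-connected in $u$. Therefore $u=u_1\wedge u_2$, where $u_i$ is a term on $\Var(s_i)$ and is a disjunction. Making all variables of the other conjunct true shows that $s_i\le u_i$. By symmetry it suffices to prove $u_1=s_1$.

Let $W$ be a minterm of $s_1$ and let $v\in W$. We can extend $W$ by a minterm $W'$ of $s_2$ so that $W\cup W'$ is tight at the disjunct of $t$ containing $v$. For this we use type I if $v=a_x$, type II if $v=b_x$, and type IV if $v=p$. Then $u_2(W')=1$ and $t((W-v)\cup W')=0$, so $u_1(W-v)=0$. Thus $W$ is a minterm of $u_1$. It follows that every $\wedge$-edge of $s_1$ is a $\wedge$-edge of $u_1$.

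In particular $\langle b_X,p\rangle$ is $\wedge$-connected in $u_1$, and so is $a_X$, by (T1). As $u_1$ is a disjunction, all edges between these two sets are $\vee$-edges. The other $\vee$-edges of $s_1$ are $\vee$-edges of $u_1$ by Lemma~\ref{lem:forced}(2). So the two webs agree.
\end{proof}

\begin{lemma}\label{lem:disj}
If $u$ is a disjunction, then $u=t$.
\end{lemma}

\begin{proof}
Write $u$ as a disjunction of terms that are not themselves disjunctions, and let $u'$ be one of them. Each $\Var(t_k)$ is $\wedge$-connected in $u$, by Lemma~\ref{lem:forced}(1). Hence $\Var(u')=\bigcup_{k\in K}\Var(t_k)$ for some nonempty $K\subsetneq X\cup\{0\}$, and $u'=u_1\wedge u_2$ is a conjunction. Call $V_1=\Var(u_1)$ and $V_2=\Var(u_2)$ its \emph{sides}. We must show that $u'$ is a single $t_k$. We use two facts:
\begin{enumerate}[label=(\roman*)]
\item if $u'(Z)=1$, then $t_k(Z)=1$ for some $k\in K$;
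\item if $Z$ is tight at some $k\in K$, then $u_1(Z)=u_2(Z)=1$.
\end{enumerate}
For (i), apply $u\le t$ to $Z\cap\Var(u')$. For (ii), some disjunct of $u$ is true at $Z$, and by (i), applied to that disjunct, it can only be $u'$.

Put $J=K\cap X$. If $J$ is empty then $u'=t_0$, so suppose it is not. For $x\in J$, each of the pairs $P_x=\{a_x,b_x\}$ and $Q_x=\{c_x,d_x\}$ is a $\vee$-edge, and so lies within one side. If $0\in K$, then $p$ is on the same side as every $P_x$, and $q$ is on the same side as every $Q_x$.

If $P_x$ and $P_y$ are on different sides, then $\{x,y\}$ is a $\wedge$-edge of $A$, by Lemma~\ref{lem:forced}(2). If $Q_x$ and $Q_y$ are on different sides, then it is a $\vee$-edge of $A$, by Lemma~\ref{lem:forced}(3). But any two partitions of $J$ into two nonempty parts separate a common pair. So either all the $P_x$ are on one side, or all the $Q_x$ are. By symmetry we may assume that $P_x\subseteq V_1$ for all $x\in J$. Since $V_2\ne\emptyset$, the set
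\[
L:=\{x\in J:Q_x\subseteq V_2\}
\]
is nonempty. We claim that, for $C=A$ and for $C=B$,
\begin{equation}\label{eq:meet}
\text{if $S\in\MIN(C)$ meets $L$ and $T\in\MAX(C)$ meets $J$, then $S\cap T$ meets $L$.}
\end{equation}
Let $C=A$. Choose $x\in S\cap L$ and $y\in T\cap J$, and then a maxterm $T'\ni x$ and a minterm $S'\ni y$ of $A$. The sets $Z_1=\langle a_S,c_{T'},q\rangle$ and $Z_2=\langle a_{S'},c_T,q\rangle$ are tight at $x$ and at $y$ respectively. By (ii), the hybrid assignment $Z=(Z_1\cap V_1)\cup(Z_2\cap V_2)$ satisfies $u'$. By (i), it contains $a_z$ and $c_z$ for some $z\in J$. Since $a_z\in V_1$, we have $z\in S$. If $z\notin L$, then $c_z\in V_1$, and so $z\in S\cap T'=\{x\}\subseteq L$, which is absurd. Thus $z\in L$, so $c_z\in V_2$ and $z\in T$, as required. For $C=B$ the argument is the same, with minterms of type II.

It follows that $L$ is a module of both $A$ and $B$. Otherwise, in one of them, some $z\notin L$ would have both a $\wedge$-edge and a $\vee$-edge into $L$. A minterm and a maxterm containing these edges would have intersection $\{z\}$, contrary to~\eqref{eq:meet}. By (T3), either $L=X$ or $L$ is a singleton $\{x\}$. In the latter case $J=\{x\}$ as well: for $z\in J-x$, \eqref{eq:meet} would say that every maxterm of $A$ or $B$ containing $z$ contains $x$, contrary to (T4). So $J=L$, and three cases remain. In the first two we fix disjoint sets $S\in\MIN(B)$ and $T\in\MAX(A)$, using (T2).

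\emph{Case $J=X$.} Then $0\notin K$, so $V_1=\langle a_X,b_X\rangle$ and $V_2=\langle c_X,d_X\rangle$. Applying (ii) to a minterm of type II containing $b_S$ gives $u_1(b_S)=1$. Applying it to one of type I containing $c_T$ gives $u_2(c_T)=1$. So $\langle b_S,c_T\rangle$ satisfies $u'$, contradicting (i).

\emph{Case $K=\{x,0\}$.} Then $V_1=\{a_x,b_x,p\}$ and $V_2=\{c_x,d_x,q\}$. A minterm of type III tight at $x$ gives $u_1(\{a_x\})=u_2(\{d_x\})=1$. The minterm $\langle b_S,c_T,p,q\rangle$ is tight at $0$, and $x$ is missing from $S$ or from $T$, so $u_1(\{p\})=1$ or $u_2(\{q\})=1$. Hence $\{p,d_x\}$ or $\{a_x,q\}$ satisfies $u'$, contradicting (i).

\emph{Case $K=\{x\}$.} Then the sides are the $\vee$-edges $P_x$ and $Q_x$, so $u'=t_x$.
\end{proof}

Lemmas~\ref{lem:conj} and~\ref{lem:disj} complete the proof of Theorem~\ref{thm:minimal}.

\section{No feasible complete linear system unless \texorpdfstring{$\PP=\NP$}{P=NP}}\label{sec:hard}

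We first show that the hypotheses of Theorem~\ref{thm:minimal} leave room for arbitrary instances of unsatisfiability.

\begin{proposition}\label{prop:tangled}
From a CNF $\varphi$ one can compute in polynomial time a tangled pair $(A,B)$ with the following properties. If $\varphi$ is satisfiable then $A\not\le B$. If $\varphi$ is unsatisfiable then $A\to B$ is sound and nontrivial.
\end{proposition}

\begin{proof}
We may assume that $\varphi$ has clauses $C_1,\dots,C_m$ with $m\ge2$, none of them empty or containing a variable twice. Following \cite{PW88}, take new variables $y_1,\dots,y_m$, put $D_i=\bigvee_{j\ne i}y_j$, and let $\psi$ consist of the clauses
\[
C_i\vee D_i,\qquad
\bar\lambda\vee\bar y_i\vee D_i\quad(\lambda\in C_i),\qquad
\bar y_i\vee\bar y_j\quad(i<j).
\]
If two of the $y_i$ are true, $\psi$ is false. If only $y_i$ is true, $\psi$ requires both $C_i$ and the negation of each of its literals, and is again false. If none is true, $\psi$ reduces to $\varphi$. So $\psi$ is satisfiable iff $\varphi$ is.

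Moreover, each clause of $\psi$ is the only false clause under some assignment. For the first kind, make $y_i$ the only true new variable and make $C_i$ false. For the second kind, make $y_i$ the only true new variable and $\lambda$ the only true literal of $C_i$. For the third kind, make $y_i$ and $y_j$ the only true new variables.

Note that every variable of $\psi$ occurs in both polarities, that each clause has at least two literals, all on distinct variables, and that there are at least three clauses.

Let $X$ be the set of literal occurrences in $\psi$, and let $X_\lambda$ be the set of occurrences of the literal $\lambda$. Regarding each clause $C$ as a subset of $X$, put
\[
A=\bigwedge_{v\in\Var(\psi)}\Bigl(\bigwedge X_v\vee\bigwedge X_{\bar v}\Bigr),
\qquad
B=\bigvee_{C\in\psi}\bigwedge C.
\]
The minterms of $A$ are the sets of occurrences made false by an assignment to $\Var(\psi)$. Such a set satisfies $B$ iff the assignment falsifies a clause, so $A\le B$ iff $\psi$ is unsatisfiable. In that case let $x\in C$, and let $S$ be the minterm given by an assignment falsifying only $C$. Then $S-x$ is a test for $x$.

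It remains to check that $(A,B)$ is tangled. Condition (T1) is clear. Two occurrences form a $\vee$-edge of $A$ iff they are complementary, and a $\wedge$-edge of $B$ iff they are in the same clause.

(T2). A minterm of $B$ is a clause. Every clause contains a literal $y_j$ or $\bar y_j$ that also occurs elsewhere, and does not contain its complement. As a set of occurrences it therefore falsifies the conjunct of $A$ for $y_j$. A maxterm of $A$ has two elements, so some clause avoids it.

(T3). Let $L$ be a common module with $|L|\ge2$. If $L$ contains occurrences of two different literals then, being a module of $A$, it contains every occurrence complementary to one of its members. It is then closed under `having the same variable'. If $L$ meets two different clauses then, being a module of $B$, it is closed under `being in the same clause'. Since $|L|\ge2$, one of these two premisses holds, and each closure property implies the premiss of the other. So $L$ has both closure properties. Every clause mentions a new variable, and any two new variables share a clause, so $L=X$.

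(T4). Choose $z$ from its clause, and an occurrence other than $x$ from every other clause. This gives a maxterm of $B$ containing $z$ but not $x$. If $x$ is not in the clause of $z$, that clause is the required minterm. Otherwise $x$ and $z$ have different variables, and some minterm of $A$ contains $z$ but not $x$.
\end{proof}

For the rest of this section, terms may contain $\top$, $\bot$, negated variables and repetitions. A term is \emph{linear} if each variable occurs in it at most once, counting both polarities. Let $\ACU$ be the congruence generated by $\AC$ and
\[
x\vee\bot=x,\qquad x\wedge\top=x,\qquad x\vee\top=\top,\qquad x\wedge\bot=\bot.
\]

\begin{definition}[Systems and their step problems]
A \emph{sound linear system} is any set $R$ of valid implications between linear terms. Its closure under substitutions and contexts is written $\to_R$. We write $s\leadsto_Rt$ if $s=_{\ACU}s'\to_Rt'=_{\ACU}t$ for some $s',t'$. The system is \emph{complete} if every linear inference can be derived by $\to_R$ and $=_{\ACU}$. Its \emph{step problem} is to decide, given constant-free negation-free linear terms $s$ and $t$, whether $s\leadsto_Rt$.
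\end{definition}

Rules may erase and introduce variables, so a derivation between linear terms can pass through nonlinear ones. The next lemma shows that this does not help.

\begin{lemma}\label{lem:onestep}
Let $s\to t$ be a nontrivial minimal inference on $X$, in the sense of Section~\ref{sec:prelim}. If it is derivable in a sound linear system $R$, then $s\leadsto_Rt$.
\end{lemma}

\begin{proof}
Each equation of $\ACU$, read in either direction, is a sound linear rule. So we have a sequence $s=w_0,w_1,\dots,w_k=t$ of single rewrite steps by such rules and rules of $R$. We replay it with fresh variables. That is, we construct linear terms $w_i'$, with $w_0'=s$, and a map $\theta$ from variables to variables that fixes $X$ pointwise, such that $\theta(w_i')=w_i$.

Suppose $w_i=C[\sigma(l)]$ and $w_{i+1}=C[\sigma(r)]$. Since $l$ is linear, it also matches $w_i'$ at the same position, say $w_i'=C'[\sigma'(l)]$. For a variable $y$ of $r$ that is not in $l$, obtain $\sigma'(y)$ from $\sigma(y)$ by renaming each variable occurrence to a fresh variable, and let $\theta$ undo this renaming. Then $w_{i+1}':=C'[\sigma'(r)]$ is linear, because $r$ is.

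Every $x\in X$ occurs in $w_k'$. If not, take a test $Y$ for $x$, assign $X$ according to $Y+x$, and give each fresh variable $v$ the value of $\theta(v)$ under $Y$. Then $s$ is true while $w_k'$ has the value $t(Y)=0$, contradicting soundness. As $w_k'$ has just $|X|$ variable occurrences, it follows that $w_k'=t$.

Now substitute $\bot$ for all fresh variables. We obtain a derivation of $s\to t$ whose lines are linear terms over $X$ lying between $s$ and $t$. If $Y$ is a test for $x$, each line is false at $Y$ and true at $Y+x$. So, after its constants are eliminated by $\ACU$, each line contains every $x\in X$, and contains it positively. By minimality, each line is $\ACU$-equivalent to $s$ or to $t$. Some step leads from a line of the first kind to one of the second, and it must use a rule of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Let $R$ be sound and complete. Given a CNF $\varphi$, compute $(A,B)$ by Proposition~\ref{prop:tangled}, and then $s$ and $t$ by~\eqref{eq:construction}. If $\varphi$ is satisfiable, then $s\not\le t$ by Theorem~\ref{thm:minimal}, so $s\leadsto_Rt$ fails by soundness. If $\varphi$ is unsatisfiable, then $s\to t$ is nontrivial and minimal by the same theorem, so $s\leadsto_Rt$ by completeness and Lemma~\ref{lem:onestep}. This is a polynomial-time many-one reduction from unsatisfiability to the step problem of $R$.

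A polynomial-time step problem therefore yields $\PP=\NP$. Conversely, $\Lin$ itself is sound and complete, and its step problem is just the question whether $s\le t$. This is in $\coNP$, and so in $\PP$ if $\PP=\NP$.
\end{proof}

\begin{remark}[On the role of the equations]\label{rem:padding}
We take steps modulo $\ACU$, as in \cite{DR23} and in the proof of \cite[Theorem~6.8]{DS16}. If only the bare relation $\to_R$ had to be decidable in polynomial time, a complete system could be obtained by padding. For each linear inference $l\to r$ of size $m$, take the rule $l\wedge\top\wedge\dots\wedge\top\to r$ with $2^{m^2}$ copies of $\top$. A term of size $N$ can only match rules with $m\le\sqrt{\log_2N}$. Up to renaming, these can all be listed and checked in time polynomial in $N$.

Between these two conventions lie systems whose step problem is only known to be in $\NP$, such as those with polynomial-time $\to_R$ and polynomially bounded padding. For them, Theorem~\ref{thm:basis} shows that completeness implies $\coNP=\NP$, which is the conclusion of \cite[Corollary~6.9]{DS16}.
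\end{remark}

\section{Final remarks}\label{sec:final}

Theorem~\ref{thm:length} determines the order of $\ell(n)$, but we have not determined the leading constant: our two bounds differ asymptotically by a factor of two. The lower bound uses only switch, and we know of no nontrivial sequence that does better with other rules.

\begin{question}
Is $\ell(n)=\lfloor(n-1)^2/4\rfloor$ for all $n\ge2$?
\end{question}

The proof of Theorem~\ref{thm:basis} also shows that recognising minimal linear inferences is $\coNP$-hard. The obvious upper bound for this problem is $\Pi^p_2$, since one quantifies over intermediate terms and then over counterexamples to them. We leave its exact complexity open.

\end{document}
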